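\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\self}{sl}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Div}{div}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\begin{document}
\title{A short proof of the Thurston-Bennequin inequality\\ for links in tight rational homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Cavallo's inequality, which bounds the classical invariants of a Legendrian or transverse link in a tight rational homology 3-sphere by its Thurston norm minus its compressibility term. We work directly from the definition of tightness: if the inequality fails, then Stokes' theorem and the intermediate value theorem produce an overtwisted disk. No singularities are cancelled, the flexibility of convex surfaces is not used, and split links need no separate treatment.
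\end{abstract}

\section{Introduction}
In a tight contact 3-manifold, the topology of a surface limits the self-linking number of its boundary. This was discovered by Bennequin \cite{Bennequin} in the standard 3-sphere and proved in general by Eliashberg \cite{El92,El93}. Baker and Etnyre \cite{BE} extended the bound to rationally null-homologous knots, and Cavallo \cite[Theorem 1.1]{Cavallo} obtained the version for links stated below, in terms of the Thurston norm $\norm{\cdot}_T$.

Let $L$ be an oriented link in a rational homology 3-sphere $M$, and let $t_i$ be the order of its component $L_i$ in $H_1(M;\Z)$. We call $L_i$ \emph{compressible} when the torus around it admits a compressing disk in the exterior of $L$. The \emph{compressibility term} $\mathfrak o(L)$ is the sum of the numbers $1/t_i$ over the compressible components.

\begin{teo}[Cavallo]\label{teo:main}
Let $\xi$ be a tight contact structure on a rational homology 3-sphere $M$. Every Legendrian link $L$ and every transverse link $T$ in $(M,\xi)$ satisfy
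\[
\tb(L)+|\rot(L)|\leq\norm{L}_T-\mathfrak o(L)
\qquad\text{and}\qquad
\self(T)\leq\norm{T}_T-\mathfrak o(T)\:.
\]
\end{teo}

The proof in \cite{Cavallo} decomposes the link into non-split pieces and shows that the norm is additive. It then follows \cite{BE,El93}, cancelling each negative elliptic point of a characteristic foliation against a negative hyperbolic one. The difficulty lies in finding this hyperbolic point. One breaks closed leaves by creating new singularities, describes the basin of the elliptic point as an immersed Legendrian polygon, deals with the identifications along its boundary, and applies the elimination lemma; see \cite[Section 4.6]{Geiges}. Eliashberg's inequality can also be deduced from convex surface theory, see \cite{Massot}. This route rests on Giroux's flexibility theorem \cite{Giroux}, on Legendrian realization \cite{Honda,Kanda} and on Giroux's tightness criterion.

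Our proof uses none of these tools. Their place is taken by Lemma \ref{lemma:disk}, in which we slide a curve on a surface until the contact form has integral zero on it, and then lift it to a Legendrian knot. The decomposition of the link and the additivity of the norm also disappear, because $\mathfrak o(L)$ simply counts the disks in an incompressible spanning surface. Apart from elementary facts on surfaces and flows, we quote only the loop theorem, Gray's stability theorem and Peixoto's density theorem. None of them concerns tightness, and the last two also underlie the genericity assumptions in the earlier proofs.

The closest earlier argument is the convex one. The subsurface in Lemma \ref{lemma:liouville} and the count in Proposition \ref{prop:euler} come from Giroux's theory \cite{Giroux}, although we obtain the Liouville form by the averaging trick used for adapted metrics in dynamics. Lemma \ref{lemma:disk} amounts to a case of Giroux's criterion, and the idea of making a curve Legendrian next to a contractible dividing curve comes from the proof of that criterion, see \cite{Honda}. Closing up a Legendrian lift by adjusting an area is a classical device; Stenhede \cite{Stenhede} gives a combinatorial version for ribbons in $\mathbb R^3$. Our contribution is to show that these elementary steps are enough for the whole theorem.

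Section \ref{section:two} recalls the Thurston norm and selects a spanning surface. Section \ref{section:three} contains the contact geometry and ends with the proof of Theorem \ref{teo:main}.

\section{The Thurston norm and the compressibility term}\label{section:two}
\subsection{Definition}
Let $L=L_1\cup\dots\cup L_n$ be an oriented link in a rational homology sphere $M$, and let $t$ be the order of $[L]$ in $H_1(M;\Z)$. We write $M_L$ for the exterior of $L$ and $\mu_i\subset\partial\nu(L_i)$ for the positive meridians. Since $H_2(M;\Z)=0$, the pair $(M,\nu(L))$ gives an exact sequence
\begin{equation}\label{sequence}
0\longrightarrow H_2(M_L,\partial M_L;\Z)\longrightarrow\Z^n\longrightarrow H_1(M;\Z)\:,
\end{equation}
whose maps are $A\mapsto(A\cdot\mu_1,\dots,A\cdot\mu_n)$ and $(a_1,\dots,a_n)\mapsto\sum a_i[L_i]$. Hence exactly one class meets every meridian $t$ times algebraically. By a \emph{spanning surface} we mean a compact, oriented, properly embedded surface in this class, possibly disconnected.

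Let $\chi_-(F)$ be the sum of $-\chi$ over the components of $F$ that are neither closed nor disks. The \emph{Thurston norm} of $L$ \cite{Cavallo,Thurston} is
\[
\norm{L}_T=\frac1t\min\{\chi_-(F)\:|\:F\text{ is a spanning surface}\}\:.
\]

\subsection{Counting disks}
We use the loop theorem in the following form \cite{Hempel}: if a two-sided, properly embedded surface in a 3-manifold has no compressing disk, then each of its components is $\pi_1$-injective. The boundary moves in the next proof are standard, and appear in \cite{Cavallo} as well.

\begin{lemma}\label{lemma:surface}
There is a spanning surface $F$ without closed components, meeting each torus $\partial\nu(L_i)$ in coherently oriented essential circles, such that
\[-\chi(F)=t\left(\norm{L}_T-\mathfrak o(L)\right)\:.\]
\end{lemma}
\begin{proof}
Start with a spanning surface $F$ that minimizes $\chi_-$, and discard closed components whenever they occur. Cap off the circles of $\partial F$ that are inessential in $\partial M_L$, innermost first. Then join adjacent, oppositely oriented circles by annuli until no such pair is left, each time pushing the added piece into the interior. Finally, compress $F$ as long as possible. This stops because each compression raises $\chi(F)$, which is at most the number of boundary circles. None of these moves changes $F\cdot\mu_i$ or increases $\chi_-$. Thus $F$ is now incompressible, its boundary is as required, and $\chi_-(F)=t\norm{L}_T$. It remains to show that exactly $t\,\mathfrak o(L)$ of its components are disks.

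The boundary of a disk component is essential, so it lies on the torus of a compressible $L_i$. Conversely, let $D$ be a compressing disk for $\partial\nu(L_i)$. By \eqref{sequence}, the class $[D]$ is an integer multiple of the class corresponding to $(0,\dots,t_i,\dots,0)$. Since $[\partial D]$ is primitive, the multiple is $\pm1$, and $D\cdot\mu_i=\pm t_i$. Moreover, $\partial D\cdot\partial F=0$ in $\partial M_L$, because both bound in $M_L$. Therefore $F\cap\partial\nu(L_i)$ consists of $t/t_i$ circles parallel to $\partial D$. Each of them is null-homotopic in $M_L$, hence in $F$ by the loop theorem, and so it bounds a disk component of $F$. Summing over the compressible components gives the claim.
\end{proof}

\section{Legendrian and transverse links in tight rational homology spheres}\label{section:three}
\subsection{The classical invariants}\label{subsection:self}
We write $\xi=\ker\alpha$ with $\alpha\wedge\dd\alpha>0$. The planes $\xi$ are oriented by $\dd\alpha$, and transverse links by $\alpha$. As in \cite{Cavallo}, an \emph{overtwisted disk} is an embedded disk whose boundary is Legendrian with $\tb=0$, meaning that the disk and $\xi$ induce the same framing on it. The structure $\xi$ is \emph{tight} when there is no such disk.

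Let $\Sigma$ be a compact, oriented surface without closed components, immersed in $M$, with $\alpha>0$ on its oriented boundary. Put $\beta=\alpha|_\Sigma$ and choose a positive area form $\omega$. The \emph{characteristic field} $X$ is defined by $\iota_X\omega=\beta$. It is tangent to both $\Sigma$ and $\xi$, and it points outward along $\partial\Sigma$. The bundle $\xi|_\Sigma$ has a nowhere zero section $v$, and we let $e(\Sigma)$ be the total winding number of $X$ with respect to $v$ along $\partial\Sigma$. This is the relative Euler number: it counts with signs the zeros of $X$, seen as a section of $\xi$.

Now let $T$ be a transverse link of order $t$, and take $F$ from Lemma \ref{lemma:surface}. We make $\partial F$ linear on each torus and extend $F$ radially across $\nu(T)$. The result is an immersed surface $\Sigma\cong F$, whose interior is embedded and whose boundary covers $T$ positively $t$ times; in particular $\alpha>0$ on $\partial\Sigma$. Identify $\xi|_T$ with the normal bundle of $T$. Pushing $\partial\Sigma$ along $v$ gives a cycle $T_\xi$ in $\partial\nu(T)$, and the \emph{self-linking number} \cite{BE,Cavallo} is
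\[\self(T)=\frac{F\cdot T_\xi}{t^2}\:.\]
The following formula is proved for knots in \cite{BE}.

\begin{lemma}\label{lemma:self}
We have $t\cdot\self(T)=-e(\Sigma)$.
\end{lemma}
\begin{proof}
The field $-X$ points into $\Sigma$, so pushing $\partial\Sigma$ along it gives $\partial F$, which has intersection number zero with $F$. The section $v$ makes $-e(\Sigma)$ turns with respect to $-X$. Each turn adds a meridian to the push-off, and $F\cdot\mu_i=t$ for all $i$. Hence $F\cdot T_\xi=-t\,e(\Sigma)$.
\end{proof}

For a split link, $\self$ is defined in \cite{Cavallo} as a sum over the non-split pieces. This gives the same number. Indeed, comparing $v$ in the same way with a nowhere zero section $w$ of $\xi|_T$, with push-off $T_w$, we get
\[\self(T)=\lk_\Q(T,T_w)-\langle e(\xi,w),[\Sigma]/t\rangle\:,\]
where $e(\xi,w)$ is the relative Euler class and $[\Sigma]/t$ is the only class in $H_2(M,T;\Q)$ with boundary $[T]$. Both terms are independent of the surface and additive under split unions.

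A Legendrian link $L$ has transverse push-offs $T_L^+$ and $-T_L^-$, smoothly isotopic to $L$ and $-L$ respectively. Its invariants are determined by
\begin{equation}\label{pushoff}
\tb(L)\mp\rot(L)=\self(\pm T_L^\pm)\:,
\end{equation}
which is the definition in \cite{Cavallo} and agrees with the usual one \cite{BE}.

\subsection{Liouville subsurfaces}\label{subsection:liouville}
Let $S\subset M$ be an embedded, compact, oriented surface without closed components, with $\alpha>0$ on $\partial S$. We keep the notation $\beta$, $\omega$, $X$. Since $X$ points outward, the flow $\phi_s$ of $-X$ is defined for all $s\geq0$; we call its trajectories \emph{backward orbits}. At a zero of $X$ we have $TS=\pm\xi$ as oriented planes, and the zero is called \emph{positive} or \emph{negative} accordingly. This is also the sign of $\Div X$ there, because $\dd\beta=(\Div X)\,\omega$.

We say that $X$ is \emph{Morse-Smale} if
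\begin{itemize}
\item it has finitely many zeros and closed orbits, all hyperbolic in the dynamical sense;
\item no non-constant orbit runs from a saddle to a saddle;
\item every backward orbit converges to a zero or to a closed orbit.
\end{itemize}
In this case sources are positive, sinks are negative, and saddles may have either sign.

A compact subsurface $W$ of the interior of $S$ is \emph{Liouville} if $\dd\beta>0$ on $W$ and $X$ points outward along $\partial W$.

\begin{lemma}\label{lemma:liouville}
Suppose that $X$ is Morse-Smale. After multiplying $\alpha$ by a positive function, there is a Liouville subsurface $W$ that meets every component of $S$ and contains all the positive zeros and no negative one.
\end{lemma}
\begin{proof}
Let $W_0$ consist of small disks around the sources and thin annuli around the repelling closed orbits, with $X$ pointing outward. The backward orbit of a point of $\partial S$ enters $W_0$, unless it is one of the finitely many separatrices. So $W_0$ meets every component of $S$.

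Since there are no saddle connections, both stable separatrices of a positive saddle come from $W_0$. Outside $W_0$ they form, together with the saddle, a compact arc. Take coordinates $(x,y)$ near this arc, in which it lies on $y=0$ and the saddle is the origin. Then $X(y)=ay$, where the function $a$ is positive at the saddle. Replacing $y$ by $e^{-Cx^2}y$ adds $-CX(x^2)$ to $a$, so for large $C$ we get $a>0$ on the whole arc. Thus $X$ points outward along the sides of a thin band $|y|\leq\delta$. Attach such a band to $W_0$ for each positive saddle, round the corners, and call the result $W$. The field $X$ points outward along $\partial W$, the zeros in $W$ are precisely the positive ones, and all closed orbits in $W$ are repelling.

It remains to arrange that $\dd\beta>0$. On $W$ write $\phi_s^*\omega=J_s\,\omega$, so that
\[\log J_s=-\int_0^s(\Div X)\circ\phi_u\,\dd u\:.\]
The divergence is positive at the zeros in $W$. Its integral over a repelling closed orbit is also positive, being the logarithm of the derivative of the return map. Hence $J_s\to0$ at every point of $W$. By compactness, there is an $N$ such that each $p\in W$ has $J_k(p)<1/2$ for some $k\in\{1,\dots,N\}$. Iterating the identity $J_{k+s}=J_k\cdot(J_s\circ\phi_k)$ shows that $J_s\to0$ uniformly. Fix $\tau$ with $J_\tau<1$ on $W$, and set $g=\int_0^\tau J_s\,\dd s>0$. Then
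\[
\dd(g\beta)=\mathcal L_X(g\,\omega)=-\int_0^\tau\frac{\dd}{\dd s}\,\phi_s^*\omega\:\dd s=(1-J_\tau)\,\omega>0\:.
\]
We extend $g$ to a positive function on $M$ and replace $\alpha$ by $g\alpha$.
\end{proof}

The next lemma is the source of the overtwisted disk.

\begin{lemma}\label{lemma:disk}
Let $W\subset S$ be a connected Liouville subsurface with at least two boundary circles. If one of them bounds a disk in $S$, then $\xi$ is overtwisted.
\end{lemma}
\begin{proof}
Call this circle $c$, and orient it as part of $\partial W$. On $W$ we may take $\omega=\dd\beta$. Then $\mathcal L_X\beta=\beta$, so the maps $\phi_s:W\to W$ satisfy
\begin{equation}\label{scaling}
\phi_s^*\beta=e^{-s}\beta\:.
\end{equation}

We first find a simple closed curve $\gamma$ in the interior of $W$, isotopic to $c$, with $\int_\gamma\beta=0$. The circles $c$ and $c_s=\phi_s(c)$ cobound a collar $C_s$ of $c$, swept out by the flow. An orbit meets $\partial W$ at most once, so the backward orbits from another boundary circle miss all these collars. Hence there is a closed disk $\Delta$ in the interior of $W$ that is disjoint from every $C_s$. By \eqref{scaling}, we can choose $s>0$ so large that
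\[0<\int_{c_s}\beta<\int_\Delta\dd\beta\:.\]
Since $W\setminus C_s$ is connected, a band $B$ in its interior joins $c_s$ to $\Delta$. Slide $c_s$ across the disk $B\cup\Delta$, through smooth simple closed curves. By Stokes' theorem the integral of $\beta$ drops by $\int_{B\cup\Delta}\dd\beta$, so it passes from a positive value to a negative one. At some moment it vanishes, and this gives $\gamma$.

Now we lift $\gamma$. Since $\dd\beta>0$, the Reeb field of $\alpha$ is transverse to $S$ along $W$. For small $\epsilon>0$ its flow gives an embedding of $W\times(-\epsilon,\epsilon)$ in $M$, meeting $S$ only in $W\times\{0\}$, on which
\[\alpha=\dd z+\beta\:.\]
Replacing $\gamma$ by $\phi_u(\gamma)$ for large $u$, we keep $\int_\gamma\beta=0$ and obtain $\int_\gamma|\beta|<\epsilon$, again by \eqref{scaling}. Therefore $\beta|_\gamma=-\dd f$ for a function $f:\gamma\to(-\epsilon,\epsilon)$. Extend it to a function $W\to(-\epsilon,\epsilon)$ that vanishes near $\partial W$, and let $S'$ be the embedded copy of $S$ obtained by replacing $W$ with the graph of $f$.

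The graph of $f$ over $\gamma$ is a Legendrian knot. It bounds a disk in $S'$, because $\gamma$ is isotopic to $c$ in $S$. Along this knot $\partial_z$ is transverse to both $S'$ and $\xi$, so the two framings agree and the disk is overtwisted.
\end{proof}

\subsection{The Thurston-Bennequin inequality}
To reach the Morse-Smale case we need two classical results. Peixoto's theorem \cite{Peixoto}, see also \cite[Chapter 4]{PdM}, says that a smooth vector field on a closed orientable surface can be $C^1$-approximated by smooth Morse-Smale fields. Gray's theorem \cite{Gray} says that contact structures on a closed manifold are isotopic whenever they are joined by a smooth path of contact structures.

\begin{prop}[Eliashberg]\label{prop:euler}
If $\xi$ is tight, then every surface $S$ as in Subsection \ref{subsection:liouville} satisfies $e(S)\geq\chi(S)$.
\end{prop}
\begin{proof}
The surface $S$ lies in a closed oriented surface in $M$, namely the boundary of a one-sided thickening. Approximate the characteristic field $X$ of this closed surface by a Morse-Smale field $X'$, and extend $\iota_{X'-X}\,\omega$ to a $C^1$-small 1-form $\eta$ on $M$. For $0\leq r\leq1$ the forms $\alpha+r\eta$ are contact and positive on $\partial S$. Along this path the integer $e(S)$ is constant, and tightness is preserved by Gray's theorem. So we may assume that $X$ is Morse-Smale on $S$.

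Take $W$ from Lemma \ref{lemma:liouville} and let $V$ be the closure of $S\setminus W$. The field $X$ is transverse to $\partial W$ and $\partial V$. By the Poincar\'e-Hopf theorem, the indices of the positive zeros add up to $\chi(W)$ and those of the negative zeros to $\chi(V)$. Regarding $X$ as a section of $\xi$ instead of $TS$ reverses the index exactly at the negative zeros. Hence
\[e(S)=\chi(W)-\chi(V)=\chi(S)-2\chi(V)\:,\]
and it suffices to show that no component of $V$ is a disk.

Suppose that $D$ is such a component. Since $W$ meets every component of $S$, the circle $\partial D$ lies in the boundary of a component $W'$ of $W$. It is not the only boundary circle of $W'$, for otherwise $W'\cup D$ would be a closed component of $S$. Lemma \ref{lemma:disk} now contradicts tightness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Let $T$ be a transverse link of order $t$, with $F$ and $\Sigma$ as in Subsection \ref{subsection:self}. Remove from $\Sigma$ a thin collar of its boundary, swept out by the flow of $-X$. What remains is an embedded surface $S$ without closed components, with $\alpha>0$ on $\partial S$, such that $e(S)=e(\Sigma)$ and $\chi(S)=\chi(F)$. Lemma \ref{lemma:self}, Proposition \ref{prop:euler} and Lemma \ref{lemma:surface} give, in this order,
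\[\self(T)=-\frac{e(S)}t\leq-\frac{\chi(F)}t=\norm{T}_T-\mathfrak o(T)\:.\]

For a Legendrian link $L$, apply this bound to $T_L^+$ and $-T_L^-$. Neither the norm nor the compressibility term changes under smooth isotopy or under reversing the orientation of the whole link. Hence \eqref{pushoff} yields $\tb(L)\mp\rot(L)\leq\norm{L}_T-\mathfrak o(L)$ for both signs.
\end{proof}

\end{document}
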